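\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\advance\hoffset-20mm \advance\textwidth41mm

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\def\AA{{\mathbb A}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\KK{{\mathbb K}}
\def\ZZ{{\mathbb Z}}
\def\GG{{\mathbb G}}
\def\FF{{\mathbb F}}
\def\CC{{\mathbb C}}
\def\Of{{\mathcal O}}
\DeclareMathOperator{\SAut}{SAut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\red}{red}

\begin{document}
\sloppy
\title[Universal torsors versus birational models]
{Stable infinite transitivity:\\ universal torsors versus birational models}
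\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every dimension $n\ge 3$ we find a unirational Fano variety $X$ such that no variety birational to $X$ becomes infinitely transitive after multiplication by an affine space. In fact, all quasi-affine birational models of $X$ are stably rigid. Nevertheless, the product of the universal torsor of $X$ with $\AA^3$ is infinitely transitive. The rigidity statement also holds for every rationally connected threefold without a decomposition of the diagonal, for instance for a very general cubic threefold.
\end{abstract}

\subjclass[2020]{Primary 14R20, 14M20; \ Secondary 14E08, 14J45, 14R10}
\keywords{Unirational variety, universal torsor, infinite transitivity, stable rigidity, conic bundle}
\maketitle

\section*{Introduction}

This paper is concerned with the question of how far the unirationality of a variety can be seen in actions of the additive group.

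For a variety $Y$, let $\SAut(Y)$ be the group of automorphisms generated by all $\GG_a$-actions on $Y$. Following Bogomolov, Karzhemanov and Kuyumzhiyan \cite[Definition~1.1]{BKK}, we call $Y$ \emph{infinitely transitive} if this group can carry any finite sequence of distinct points to any other one of the same length. We call $Y$ \emph{stably infinitely transitive} if $Y\times\AA^N$ is infinitely transitive for some $N\ge0$. At the other extreme, a quasi-affine variety $Y$ is \emph{stably rigid} if, for all $N$, every $\GG_a$-action on $Y\times\AA^N$ preserves each fiber of the projection to $Y$.

Stably infinitely transitive varieties are unirational \cite{AFKKZ}. Since unirationality is a birational notion, a converse has to allow a change of model, and one may make this change either before or after multiplying by an affine space. This leads to two statements about a unirational variety $X$:
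\begin{enumerate}
\item[(A)] some variety birational to $X$ is stably infinitely transitive;
\item[(B)] for some $N$, some variety birational to $X\times\AA^N$ is infinitely transitive.
\end{enumerate}
Clearly (A) implies (B), and both hold in dimension at most two. It is conjectured in \cite[Conjecture~1.4]{BKK} that (B) always holds. The conjecture is proved there for cubic hypersurfaces and for varieties with sufficiently many fibrations in projective spaces, among others.

The factor $\AA^N$ in (A) can have a drastic effect. Dubouloz \cite{Du} found an affine cubic surface $S$ without nontrivial $\GG_a$-actions such that $\SAut(S\times\AA^2)$ has an open orbit; by \cite{GPP} this group is even transitive. The classical way to rule out such behavior for all $N$ at once goes back to Iitaka and Fujita \cite{IF} and rests on the absence of covering families of affine lines. This method says nothing about a variety such as a general affine cubic threefold, which is covered by affine lines \cite{DK}.

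Universal torsors give a natural approach to (B). Arzhantsev, Perepechko and S\"u\ss\ \cite{APS} proved that the universal torsor $\widehat X$ is infinitely transitive if $X$ has dimension at least two and is covered by affine spaces or, more generally, is transversally covered by cylinders. In their construction the $\GG_a$-actions on $\widehat X$ come from $\GG_a$-actions on open charts of $X$.

We show that (A) fails in every dimension $n\ge3$, and that the universal torsor can be stably infinitely transitive even if no chart of any birational model is. Our examples are the double covers of $(\PP^1)^n$ branched along a smooth divisor of multidegree $(2,\ldots,2)$. The general conjecture (B) is not settled here. Our examples satisfy it, so they show that the two operations in its formulation cannot be interchanged.

Let us describe the contents. Section~\ref{sec1} collects the results that we quote. In Section~\ref{sec2} we introduce a birational property of a projective variety, called $R$-incompressibility, and show that it makes all quasi-affine models stably rigid. The idea is to follow the generic orbit of a $\GG_a$-action to its point at infinity, which is a rational point over the function field.

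In Section~\ref{sec3} we establish this property for very general double covers as above. We use reduction to characteristic two and the differential form on an inseparable cover, a method due to Koll\'ar \cite{Ko1}. Totaro \cite{To} applied it to stable rationality, Abban and Okada \cite{AO} to conic bundles, and Chen and Stapleton \cite{CS} to birational automorphisms. The additional step here is Lemma~\ref{generic}: a single form of degree $n-1$ forces a rational map to an $n$-fold to be dominant.

Section~\ref{sec4} attaches $\GG_a$-actions on $\widehat X\times\AA^3$ to a conic bundle structure on $X$ that has no rational section. The results are put together in Section~\ref{sec5}. Theorem~\ref{tconic} is an analog of the criterion of \cite{APS} with conic bundles in place of cylinders. Theorem~\ref{tmain} states that for a very general double cover $X$ as above, all quasi-affine models of $X$ are stably rigid, whereas $\widehat X\times\AA^3$ is infinitely transitive. By Theorem~\ref{tthree}, stable rigidity also holds for all quasi-affine models of any rationally connected threefold without a decomposition of the diagonal.

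The ground field $\KK$ is algebraically closed and has characteristic zero. Varieties are irreducible and separated.

\section{Preliminaries on transitivity and universal torsors}
\label{sec1}

A group of automorphisms of a variety is \emph{algebraically generated} if it is generated by connected algebraic subgroups. We need the following facts.

\begin{proposition}\label{known}
Let $G$ be an algebraically generated group of automorphisms of a variety $Y$.
\begin{enumerate}
\item[(i)] The orbits of $G$ are locally closed \cite[Proposition~1.3]{AFKKZ}.
\item[(ii)] The group $G$ has an open orbit if and only if $\KK(Y)^G=\KK$ \cite[Corollary~1.14]{AFKKZ}.
\item[(iii)] Every orbit of $\SAut(Y)$ is the image of a morphism from an affine space \cite[Proposition~1.5]{AFKKZ}.
\item[(iv)] If $Y$ is quasi-affine of dimension at least $2$ and $\SAut(Y)$ is transitive on $Y$, then $Y$ is infinitely transitive \cite[Theorem~2]{APS}.
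\end{enumerate}
\end{proposition}

A $\GG_a$-action on a quasi-affine variety is determined by a locally nilpotent derivation $D$ of the algebra of regular functions. Recall that if $a$ divides $Da$, then $Da=0$.

Let $X$ be a smooth projective variety whose Picard group is free of finite rank. Choose a basis of $\Pic(X)$ and take the fiber product over $X$ of the corresponding $\GG_m$-bundles. The result is the \emph{universal torsor} $q\colon\widehat X\to X$. It is a principal bundle under the torus $H$ with character lattice $\Pic(X)$, and up to isomorphism it does not depend on the basis. The variety $\widehat X$ is smooth and quasi-affine. Its algebra of regular functions is the Cox ring
$$
\mathcal R(X)=\bigoplus_{L\in\Pic(X)}H^0(X,L).
$$
This ring is factorial and its units are constant; see \cite[Section~1]{APS} and \cite[Chapter~I]{ADHL}.

\section{Rational curves through the generic point}
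\label{sec2}

Let $X$ be a variety and $F$ be a field containing $\KK$. We say that a point $P\in X(F)$ is \emph{dominant} if the morphism $P\colon\Spec F\to X$ hits the generic point of $X$. If $F$ is an extension of $\KK(X)$, then the inclusion $\KK(X)\subseteq F$ defines a dominant point $\eta_F\in X(F)$.

\begin{definition}\label{definc}
A projective variety $X$ is \emph{$R$-incompressible} if, for every purely transcendental extension $F=\KK(X)(w_1,\ldots,w_N)$ and every $\KK$-morphism $c\colon\PP^1_F\to X$ with $c(0)=\eta_F$, the point $c(\infty)$ is dominant.
\end{definition}

The name refers to Manin's $R$-equivalence and to incompressibility in the theory of canonical dimension. Nonconstant curves $c$ are allowed, and our examples have many of them. On a quasi-affine model the situation is different.

\begin{lemma}\label{nolines}
Let $U$ be a quasi-affine variety birational to an $R$-incompressible variety $X$, and let $F$ be as in Definition~\ref{definc}. Then every $\KK$-morphism $\gamma\colon\AA^1_F\to U$ with $\gamma(0)=\eta_F$ is constant.
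\end{lemma}

\begin{proof}
The composition of $\gamma$ with the birational map $U\dashrightarrow X$ is defined near $0$. Hence it extends to a morphism $c\colon\PP^1_F\to X$ with $c(0)=\eta_F$. The point $c(\infty)$ is dominant, so the inverse map $X\dashrightarrow U$ is defined at it. Therefore $\gamma$ extends to $\PP^1_F$. A morphism from a projective line to a quasi-affine variety is constant.
\end{proof}

\begin{proposition}\label{rigid}
Let $X$ be an $R$-incompressible variety of dimension $n\ge1$.
\begin{enumerate}
\item[(i)] Every quasi-affine variety birational to $X$ is stably rigid.
\item[(ii)] The variety $X$ is not stably birational to a variety of dimension less than $n$.
\item[(iii)] No variety birational to $X$ is stably infinitely transitive.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $U$ be a quasi-affine model of $X$ and let $\GG_a$ act on $U\times\AA^N$. Put $F=\KK(U\times\AA^N)$. The orbit of the generic point, projected to $U$, is a morphism $\AA^1_F\to U$ that sends $0$ to $\eta_F$. It is constant by Lemma~\ref{nolines}. Thus the projection to $U$ is invariant.

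(ii) Assume that $F=\KK(X)(w_1,\ldots,w_N)=\KK(W)(u_1,\ldots,u_m)$ with $\dim W<n$, both extensions being purely transcendental. The point $\eta_F$ amounts to a rational map $\psi\colon W\times\AA^m\dashrightarrow X$. After a translation of the variables $u=(u_1,\ldots,u_m)$, we may assume that $\psi$ is defined at the generic point of $W\times\{0\}$. Let $p$ be the generic point of $W$. The curve
$$
c(t)=\psi\bigl(p,\,u/(1+t)\bigr)
$$
satisfies $c(0)=\eta_F$. The point $c(\infty)=\psi(p,0)$ is defined over $\KK(W)$, so it is not dominant, a contradiction.

(iii) Assume that $U$ is birational to $X$ and $U\times\AA^N$ is infinitely transitive. If $N=0$, then $U$ has a nontrivial $\GG_a$-action. So it is birational to a product with $\AA^1$, which contradicts~(ii).

If $N\ge1$, then some pair of points of $U\times\AA^N$ is separated by a regular function. By double transitivity every pair is, and by the Noetherian property finitely many functions suffice for all pairs. Thus $U$ admits an injective morphism to an affine space. By Zariski's Main Theorem $U$ is quasi-affine, and this contradicts~(i).
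\end{proof}

A smooth projective variety $X$ has a \emph{decomposition of the diagonal} if the class of its generic point in $\CH_0(X_{\KK(X)})$ equals the class of a $\KK$-point. In dimension three, the failure of this property is enough for our purposes.

\begin{proposition}\label{three}
A smooth projective rationally connected threefold $X$ without a decomposition of the diagonal is $R$-incompressible.
\end{proposition}

\begin{proof}
Let $c\colon\PP^1_F\to X$ be as in Definition~\ref{definc}, and assume that $P=c(\infty)$ is not dominant. Let $W\subsetneq X$ be the closure of the image of $P$. There is a dominant rational map $X\times\AA^N\dashrightarrow W$, so $W$ is rationally connected. As $\dim W\le2$, it is rational.

Fix a birational map $\rho\colon\AA^m\dashrightarrow W$ and a $\KK$-point $a$ in its domain. A line in $\AA^m_F$ through $\rho^{-1}(P)$ and $a$ yields a morphism $\PP^1_F\to X$ that joins $P$ to $\rho(a)$. Hence $\eta_F$ and $\rho(a)$ have the same class in $\CH_0(X_F)$. Since $F$ is purely transcendental over $\KK(X)$, the map $\CH_0(X_{\KK(X)})\to\CH_0(X_F)$ is injective. So $X$ has a decomposition of the diagonal, a contradiction.
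\end{proof}

\section{Double covers and reduction modulo two}
\label{sec3}

The proof of Proposition~\ref{three} depends on the rationality of rationally connected surfaces, so higher dimensions require another argument.

Fix $n\ge3$. Let $f(x_1,\ldots,x_n)$ be a polynomial of degree at most $2$ in each variable. We regard it as a section of $\Of(2,\ldots,2)$ on $(\PP^1)^n$ and denote by $X_f$ the double cover
$$
z^2=f(x_1,\ldots,x_n).
$$
It has $2^n$ \emph{standard charts}. One passes between them by the substitutions $x_i'=1/x_i$, $z'=z/x_i$, $f'=f/x_i^2$. The function $z$ and the squarefree monomials in $x_1,\ldots,x_n$ embed $X_f$ into $\PP^{2^n}$. The image is given by the Segre quadrics together with one equation that expresses $z^2$ as a quadratic form with the same coefficients as $f$.

\subsection*{The special fiber}
Let $k$ be an algebraically closed field of characteristic two, and let $f_0$ be a polynomial as above over $k$. The derivative $b_i=\partial f_0/\partial x_i$ does not depend on $x_i$. It is a section of $\Of(2,\ldots,2)$ on the product of the remaining $n-1$ lines.

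\begin{definition}
The polynomial $f_0$ is \emph{admissible} if each $b_i$ defines a smooth divisor on $(\PP^1)^{n-1}$ and the set $\Sigma$ of common zeros of $b_1,\ldots,b_n$ in $(\PP^1)^n$ is finite.
\end{definition}

These conditions are open and defined over $\FF_2$, and they hold for a general $f_0$. Indeed, the map $f_0\mapsto b_i$ is surjective, so the first condition follows from Bertini's theorem. By adding linear terms in a standard chart, one sees that the vanishing of $b_1,\ldots,b_n$ at a given point imposes $n$ independent linear conditions on $f_0$. A dimension count now gives the second condition.

Let $f_0$ be admissible and put $X_0=X_{f_0}$. Since $b_1\ne0$, the polynomial $f_0$ is not a square, and $X_0$ is integral. Let $X_0^\circ\subseteq X_0$ be the complement of the finitely many points over $\Sigma$. It is smooth. The relation $\sum b_i\,dx_i=d(z^2)=0$ shows that the form
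\begin{equation}\label{omega}
\omega=\frac{dx_1\wedge\ldots\wedge\widehat{dx_i}\wedge\ldots\wedge dx_n}{b_i}
\end{equation}
does not depend on $i$. Under the substitution $x_j'=1/x_j$ with $j\ne i$, both $dx_j$ and $b_i$ are divided by $x_j^2$. Hence \eqref{omega} is valid in every standard chart, and $\omega$ is regular on $X_0^\circ$.

For a finitely generated extension $\kappa$ of $k$ and a point $P\in X_0(\kappa)$, define
$$
\omega(P)\in\Omega^{n-1}_{\kappa/k}
$$
to be $P^*\omega$ if $P\in X_0^\circ(\kappa)$, and zero otherwise. This is compatible with extensions of $\kappa$.

\begin{lemma}\label{constant}
Let $c\colon\PP^1_\kappa\to X_0$ be a $k$-morphism. Then $\omega(c(a))$ is the same element $\alpha\in\Omega^{n-1}_{\kappa/k}$ for all $a\in\PP^1(\kappa)$. The value of $\omega$ at the $\kappa(t)$-point defined by $c$ is the image of $\alpha$.
\end{lemma}

\begin{proof}
If the image of $c$ misses $X_0^\circ$, then the claim holds with $\alpha=0$. Otherwise $c^*\omega$ is a rational section of the locally free sheaf $\Omega^{n-1}_{\PP^1_\kappa/k}$, and it is regular on $c^{-1}(X_0^\circ)$.

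Let $p$ be a closed point of $\PP^1_\kappa$ with $s=c(p)\notin X_0^\circ$. Choose a standard chart containing $s$ and an index $i$ with $c^*b_i\ne0$. The function $b_i$ vanishes at $s$ and its divisor is smooth. So we can complete it to a system of local parameters $b_i,t_2,\ldots,t_{n-1}$ at the image of $s$ in $(\PP^1)^{n-1}$. Near $s$ we have
$$
\omega=\varepsilon\,\frac{db_i}{b_i}\wedge dt_2\wedge\ldots\wedge dt_{n-1}
$$
with a regular function $\varepsilon$. The factor $dt_2$ is present because $n\ge3$.

Let $\tau$ be a uniformizer at $p$. Write $c^*b_i=\tau^eu$ and $c^*t_2=\tau h$, where $u$ is a unit and $h$ is regular at $p$. Then
$$
c^*\Bigl(\frac{db_i}{b_i}\wedge dt_2\Bigr)=e\,d\tau\wedge dh+\frac{du}{u}\wedge(\tau\,dh+h\,d\tau).
$$
This form is regular at $p$, and its restriction to $p$ is zero. Thus $c^*\omega$ is a global section, and it restricts to $\omega(c(a))$ at every $a\in\PP^1(\kappa)$. Finally,
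$$
\Omega^1_{\PP^1_\kappa/k}\cong(\Omega^1_{\kappa/k}\otimes_\kappa\Of)\oplus\Of(-2),
$$
so every global $(n-1)$-form is pulled back from $\Spec\kappa$.
\end{proof}

\begin{corollary}\label{zero}
If $\kappa$ is purely transcendental over $k$, then $\omega(P)=0$ for all $P\in X_0(\kappa)$.
\end{corollary}

\begin{proof}
For $\kappa=k$ this is clear. A point over $\kappa'(t)$ extends to a morphism $\PP^1_{\kappa'}\to X_0$, so the claim follows from Lemma~\ref{constant} by induction on the transcendence degree.
\end{proof}

\begin{lemma}\label{generic}
Let $\kappa=k(X_0)(w_1,\ldots,w_N)$ be a purely transcendental extension of $k(X_0)$, and let $P\in X_0(\kappa)$. If $\omega(P)=\omega(\eta_\kappa)$, then $P$ is dominant.
\end{lemma}

\begin{proof}
Put $\kappa_1=k(x_1,\ldots,x_n,w_1,\ldots,w_N)$. The extension $\kappa=\kappa_1(z)$ is purely inseparable of degree two. So it carries a derivation $\partial$ with $\partial z=1$ and kernel $\kappa_1$. Since $b_1\ne0$, the differentials $dx_2,\ldots,dx_n,dz,dw_1,\ldots,dw_N$ form a basis of $\Omega^1_{\kappa/k}$. In particular,
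$$
\omega(P)=\omega(\eta_\kappa)=b_1^{-1}\,dx_2\wedge\ldots\wedge dx_n\ne0.
$$

Let $\kappa'\subseteq\kappa$ be the residue field of the image of $P$, and let $V\subseteq\Omega^1_{\kappa/k}$ be the $\kappa$-span of the differentials of its elements. Assume that $P$ is not dominant. As $k$ is perfect, $\dim\Omega^1_{\kappa'/k}$ equals the transcendence degree of $\kappa'$, so $\dim V\le n-1$. The nonzero form $\omega(P)$ lies in $\bigwedge^{n-1}V$. Therefore $V$ is spanned by $dx_2,\ldots,dx_n$.

It follows that $\partial$ vanishes on $\kappa'$, that is, $\kappa'\subseteq\kappa_1$. Thus $P$ is defined over a purely transcendental extension of $k$. Corollary~\ref{zero} gives $\omega(P)=0$, a contradiction.
\end{proof}

\subsection*{The generic fiber}
We return to the field $\KK$. Let us say that a polynomial $f$ over $\KK$ has \emph{admissible reduction} if there is a valuation $\nu$ of $\KK$, with residue field $k$ of characteristic two, such that the coefficients of $f$ are $\nu$-integral and the reduction $f_0$ is admissible. Since $\KK$ is algebraically closed, so is $k$, and the value group of $\nu$ is divisible.

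\begin{example}\label{exist}
Assume that the coefficients of $f$ are algebraically independent over $\QQ$. Take the Gauss extension of the $2$-adic valuation to the field they generate, and extend it to $\KK$. The coefficients of $f_0$ are then algebraically independent over $\FF_2$, so $f$ has admissible reduction.

There are also examples over $\overline\QQ$, and hence over every $\KK$. Extend the $2$-adic valuation to $\KK$, and lift an admissible polynomial over $\overline\FF_2$ to a polynomial $f$ over $\overline\QQ$. The polynomials $f+2g$, where $g$ has integer coefficients and degree at most $2$ in each variable, have admissible reduction. They form a Zariski dense set, so some of them define smooth divisors.
\end{example}

\begin{proposition}\label{cover}
If $f$ has admissible reduction, then $X=X_f$ is $R$-incompressible.
\end{proposition}

\begin{proof}
Let $F=\KK(X)(w_1,\ldots,w_N)$. Take the Gauss extension of $\nu$ to $\KK(x,w)$, and extend it further to the quadratic extension $F=\KK(x,w)(z)$. The residue of $z$ is a square root of $f_0$, which does not lie in $k(x,w)$. Hence the residue field of $F$ is $\kappa=k(X_0)(w)$, and the value group is that of $\KK$.

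By scaling and reducing homogeneous coordinates in $\PP^{2^n}$ we obtain a map
$$
\red\colon X(F)\to X_0(\kappa),\qquad\red(\eta_F)=\eta_\kappa.
$$
Elements of $F$ whose residues are algebraically independent over $k$ are algebraically independent over $\KK$. So if $\red(P)$ is dominant, then $P$ is dominant.

Let $c\colon\PP^1_F\to X$ satisfy $c(0)=\eta_F$. We claim that $\red(c(0))$ and $\red(c(\infty))$ are joined by a chain of rational curves over $\kappa$. This is the specialization of $R$-equivalence, cf.\ \cite{Ko2}. We include the argument, since our valuation is not discrete.

Write $c(t)=\sum_{l=0}^ep_lt^l$ with $p_l\in F^{2^n+1}$, where the nonzero vectors $p_0$ and $p_e$ represent $c(0)$ and $c(\infty)$. Let $\nu(p_l)$ be the least value of an entry of $p_l$. Consider the lower convex hull of the points $(l,\nu(p_l))$ with $p_l\ne0$, and let $i<j$ index two consecutive vertices. As the value group is divisible, there are $\lambda,\mu\in F^\times$ such that
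$$
\nu(\mu\lambda^lp_l)\ge0\quad\text{for all }l,
$$
with equality for $l=i$ and $l=j$, and with strict inequality for $l<i$ and for $l>j$. The reduction of $\mu c(\lambda t)$ is a nonzero polynomial vector that satisfies the equations of $X_0$. It defines a morphism $\PP^1_\kappa\to X_0$ whose values at $0$ and $\infty$ are the reductions of the points $[p_i]$ and $[p_j]$. Running through all edges of the polygon proves the claim.

By Lemma~\ref{constant} we have $\omega(\red(c(\infty)))=\omega(\eta_\kappa)$. Lemma~\ref{generic} shows that $\red(c(\infty))$ is dominant, and hence so is $c(\infty)$.
\end{proof}

\section{Conic bundles and $\GG_a$-actions}
\label{sec4}

In this section $X$ is a smooth projective variety whose Picard group is free of finite rank.

\begin{definition}
A morphism $\pi\colon X\to S$ onto a smooth projective variety is a \emph{standard conic bundle} if the following conditions hold:
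\begin{enumerate}
\item[(i)] Zariski locally over $S$, the variety $X$ is given in $S\times\PP^2$ by a quadratic form that is nonzero over each point;
\item[(ii)] $\Pic(X)=\pi^*\Pic(S)\oplus\ZZ K_X$.
\end{enumerate}
\end{definition}

By (ii), every divisor has even degree on the fibers. So there is no rational section, and $\pi$ does not give a cylinder. However, three auxiliary variables allow us to pass from a point of a conic to a second point of it. We use the unipotent orthogonal transformations that fix this second point; they are a version of the classical Eichler transformations.

\begin{proposition}\label{conicact}
Let $\pi\colon X\to S$ be a standard conic bundle that is smooth at $x\in X$, and let $\hat x\in q^{-1}(x)$. Then there are a $\GG_a$-action on $\widehat X\times\AA^3$ and a vector $v\in\AA^3$ such that the orbit of $(\hat x,v)$ projects onto a dense subset of the component of $\pi^{-1}(\pi(x))$ through $x$.
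\end{proposition}

\begin{proof}
The group $\Pic(S)$ is finitely generated. So we can choose a section $g$ of a very ample line bundle on $S$ such that the affine set $S_0=\{g\ne0\}$ contains $\pi(x)$, all line bundles on $S$ are trivial on $S_0$, and $\pi^{-1}(S_0)$ is given in $S_0\times\PP^2$ by a form $Q$. Write
$$
Q(\xi)=B(\xi,\xi),\qquad B(\xi,v)=\xi^{T}Mv,
$$
where $M$ is a symmetric $3\times3$ matrix over $\Gamma(S_0,\Of)$. Let $C\subset S_0\times\AA^3$ be the hypersurface $Q(\xi)=0$, and put $C^\circ=C\setminus\{\xi=0\}$. By adjunction, $-K_X$ restricts to $\Of(1)$ on $\pi^{-1}(S_0)$. Viewing $g$ as an element of $\mathcal R(X)$, we get
$$
\widehat X_g=q^{-1}(\pi^{-1}(S_0))\cong C^\circ\times H',
$$
where $H'$ is the torus with character lattice $\Pic(S)$. The function $g$ is pulled back from $S_0\times H'$. The hypersurface $C$ is Cohen--Macaulay, and $\{\xi=0\}$ has codimension two in it. Hence
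$$
A:=\mathcal R(X)[v_1,v_2,v_3][1/g]=\Gamma(C\times H'\times\AA^3,\Of).
$$

Define a vector $y\in A^3$ and a linear operator $E$ on $A^3$ by
$$
y=Q(v)\,\xi-2B(\xi,v)\,v,\qquad Eu=My\times Mu,
$$
where $\times$ is the cross product. Then $Q(y)=Q(v)^2Q(\xi)=0$ and $Ey=0$. The expression $B(Eu,u')=\det(My,Mu,Mu')$ is alternating in $u$ and $u'$. It follows that the formulas
$$
D\xi=E\xi,\qquad Dv=Ev
$$
define a derivation of $A$ over $\Gamma(S_0\times H',\Of)$ that annihilates $Q(v)$ and $B(\xi,v)$. Therefore $Dy=Ey=0$, and so $D^j\xi=E^j\xi$ and $D^jv=E^jv$ for all $j$. The identity $M(Ma\times Mb)=\det M\,(a\times b)$ gives
$$
E^2u=\det M\cdot My\times(y\times u)=\det M\cdot B(y,u)\,y.
$$
Thus $E^3=0$, and $D$ is locally nilpotent.

We extend the action in the same way as in \cite[Proposition~2]{APS}. Choose a finitely generated subalgebra $A'\subseteq\mathcal R(X)[v_1,v_2,v_3]$ containing $g$, such that $A'[1/g]=A$ and $\widehat X\times\AA^3\to\Spec A'$ is an open embedding. For large $m$, the locally nilpotent derivation $g^mD$ maps $A'$ into $gA'$. The corresponding action on $\Spec A'$ fixes every point of $\{g=0\}$. On the complement $C\times H'\times\AA^3$ it preserves $\{\xi=0\}$. Hence it preserves $\widehat X\times\AA^3$.

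This action preserves the fibers over $S$, so it remains to show that it moves $x$ for a suitable $v$. Let $\xi$ now be the vector corresponding to $\hat x$. The velocity of $\xi$ is a nonzero constant times
$$
E\xi=-2B(\xi,v)\,Mv\times M\xi.
$$
Smoothness of $\pi$ at $x$ means that $M\xi\ne0$. Since $Q(\xi)=0$, the matrix $M$ has rank $2$ or $3$ at $\pi(x)$. If the rank is $3$, then the vectors $Mv\times M\xi$ fill a plane. If the rank is $2$, then they fill the line $\Ker M$, which does not contain $\xi$. In both cases $E\xi\notin\KK\xi$ for a general $v$.
\end{proof}

The next definition is modeled on the one for cylinders in \cite[Section~3]{APS}.

\begin{definition}
Let $\pi\colon X\to S$ be a standard conic bundle. A closed subset $W\subseteq X$ is \emph{$\pi$-invariant} if, for every $x\in W$ at which $\pi$ is smooth, the component of the fiber through $x$ lies in $W$. The variety $X$ is \emph{transversally covered by conic bundles} if it has standard conic bundle structures $\pi_1,\ldots,\pi_r$ such that $X$ is the only nonempty closed subset invariant under all of them.
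\end{definition}

\begin{proposition}\label{transv}
Let $n\ge3$ and let $f$ define a smooth divisor on $(\PP^1)^n$. Then $X=X_f$ is a smooth Fano variety with $\Pic(X)\cong\ZZ^n$, and it is transversally covered by conic bundles.
\end{proposition}

\begin{proof}
By the Lefschetz theorem for cyclic covers \cite{Co}, a cyclic cover of a smooth projective $n$-fold branched along a smooth ample divisor has the same integral cohomology as its base in degrees less than $n$. Let $H_1,\ldots,H_n$ be the pullbacks of $\Of(1)$ from the factors. The class $-K_X=H_1+\ldots+H_n$ is ample, and therefore $H_1,\ldots,H_n$ form a basis of $\Pic(X)$. Consequently, the morphism $\pi_i\colon X\to(\PP^1)^{n-1}$ that forgets $z$ and $x_i$ is a standard conic bundle. It is smooth outside the set $z=\partial f/\partial x_i=0$.

Let $W$ be a nonempty closed subset invariant under all $\pi_i$. Suppose that $z$ vanishes at some $x\in W$. The branch divisor is smooth, so some $\partial f/\partial x_i$ is nonzero at $x$. Then $W$ contains the component of the $\pi_i$-fiber through $x$, and $z$ does not vanish identically on that component.

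In any case, then, $W$ has a smooth point at which $z\ne0$. At this point the cover is \'etale, so the fibers of $\pi_1,\ldots,\pi_n$ are smooth and have independent tangent directions. All of these directions are tangent to $W$. Thus $W=X$.
\end{proof}

\section{Main results}
\label{sec5}

We begin with the result on universal torsors.

\begin{theorem}\label{tconic}
Let $X$ be a smooth projective variety whose Picard group is free of finite rank. If $X$ is transversally covered by conic bundles, then $\widehat X\times\AA^3$ is infinitely transitive.
\end{theorem}

\begin{proof}
Put $Y=\widehat X\times\AA^3$ and $G=\SAut(Y)$. The torus $H$ normalizes $G$, and the group $GH$ is algebraically generated. By Proposition~\ref{known}(i), a $GH$-orbit of minimal dimension is closed. It is stable under $H$ and under the translations of $\AA^3$. So it has the form $q^{-1}(W)\times\AA^3$ with $W\subseteq X$ closed. By Proposition~\ref{conicact}, the set $W$ is invariant under each of the given conic bundles. Hence $W=X$, and $GH$ is transitive on $Y$.

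Assume that $G$ has no open orbit. By Proposition~\ref{known}(ii), it has a nonconstant rational invariant $a/b$, where $a$ and $b$ are coprime elements of the factorial ring $\Gamma(Y,\Of)$. If $D$ is the derivation of a $\GG_a$-action, then $bDa=aDb$. So $a$ divides $Da$ and $b$ divides $Db$, whence $Da=Db=0$. Thus $\Gamma(Y,\Of)^G\ne\KK$. This algebra is $H$-stable, so it contains a nonconstant $H$-semi-invariant function. Such a function is not invertible, and its zero set is a nonempty proper $GH$-invariant subset of $Y$. This is impossible.

Therefore $G$ has an open orbit. All $G$-orbits are $H$-translates of it, so they are all open, and there is only one. It remains to apply Proposition~\ref{known}(iv).
\end{proof}

Our principal result contrasts the universal torsor with the birational models of the base.

\begin{theorem}\label{tmain}
Let $n\ge3$, and let $X$ be the double cover of $(\PP^1)^n$ branched along a smooth divisor $\{f=0\}$ of multidegree $(2,\ldots,2)$. Then $X$ is a unirational Fano variety, and $\widehat X\times\AA^3$ is infinitely transitive. If $f$ has admissible reduction, then in addition
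\begin{enumerate}
\item[(i)] every quasi-affine variety birational to $X$ is stably rigid;
\item[(ii)] no variety birational to $X$ is stably infinitely transitive;
\item[(iii)] $X$ is not stably birational to any variety of smaller dimension.
\end{enumerate}
Such $f$ exist over every $\KK$. Over $\CC$, a very general $f$ has admissible reduction.
\end{theorem}

\begin{proof}
Infinite transitivity follows from Proposition~\ref{transv} and Theorem~\ref{tconic}. It implies unirationality by Proposition~\ref{known}(iii). Statements (i)--(iii) follow from Propositions~\ref{cover} and~\ref{rigid}. The last two assertions are contained in Example~\ref{exist}.
\end{proof}

In particular, $X$ satisfies (B) but not (A). Note that by (iii) these varieties are not ruled. So they contain no cylinder, and the criterion of \cite{APS} applies to none of their birational models.

In dimension three the failure of (A) is not tied to a particular construction.

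\begin{theorem}\label{tthree}
Let $X$ be a smooth projective rationally connected threefold. If some quasi-affine variety birational to $X$ is not stably rigid, or if some variety birational to $X$ is stably infinitely transitive, then $X$ has a decomposition of the diagonal.
\end{theorem}

\begin{proof}
Combine Propositions~\ref{three} and~\ref{rigid}.
\end{proof}

\begin{example}
Let $\KK=\CC$. The following unirational threefolds have no decomposition of the diagonal: the Artin--Mumford threefold \cite{AM}, \cite{Vo}, a very general quartic double solid \cite{Vo}, and a very general cubic threefold \cite{EGFS}. So all their quasi-affine models are stably rigid. This includes a very general cubic hypersurface in $\AA^4$, in contrast with the cubic surface of \cite{Du}.
\end{example}

We conclude with three consequences. The \emph{Makar-Limanov invariant} $\mathrm{ML}(Y)$ of a quasi-affine variety $Y$ is the algebra of regular $\SAut(Y)$-invariants. A \emph{spray} on a smooth variety $U$ is a morphism to $U$ from a vector bundle over $U$ that is the identity on the zero section. The variety is \emph{elliptic} in the sense of Gromov if some spray restricts to a submersion at the origin of every fiber.

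\begin{corollary}\label{cor}
Let $X$ be either a double cover as in Theorem~\ref{tmain} with admissible reduction, or a smooth projective rationally connected threefold without a decomposition of the diagonal. Let $U$ be any quasi-affine variety birational to $X$.
\begin{enumerate}
\item[(i)] We have $\mathrm{ML}(U\times\AA^N)=\Gamma(U,\Of)$ for all $N$.
\item[(ii)] For any variety $U'$, every isomorphism $U'\times\AA^N\cong U\times\AA^N$ descends to an isomorphism $U'\cong U$.
\item[(iii)] If $U$ is smooth, then every spray on $U$ is the bundle projection. In particular, $U$ is not elliptic.
\end{enumerate}
\end{corollary}

\begin{proof}
In both cases $X$ is $R$-incompressible, so $U$ is stably rigid. This gives (i).

In (ii), the translations of $U'\times\AA^N$ preserve the fibers over $U$. So each fiber over $U'$ lies in a fiber over $U$, and coincides with it for dimension reasons. Restricting the isomorphism and its inverse to the zero sections, we obtain mutually inverse morphisms between $U'$ and $U$.

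For (iii), let $s\colon\mathcal E\to U$ be a spray and $e$ be the generic point of $\mathcal E$. Apply Lemma~\ref{nolines} to $F=\KK(\mathcal E)$ and $\gamma(t)=s(te)$.
\end{proof}

\begin{remark}
Smooth cubic threefolds are elliptic \cite{KZ}, and so are the smooth double covers of Theorem~\ref{tmain} with $n=3$ \cite{DKZ}. By Corollary~\ref{cor}, a very general complex member of either family has no nonempty elliptic affine open subset. In particular, an elliptic projective variety need not be locally stably flexible in the sense of \cite{KKT}, even up to birational equivalence.
\end{remark}

\end{document}
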